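\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\noindent{\em Proof of #1:}}

\begin{document}

\title[Quasilinear wave equations in inhomogeneous waveguides]
{Global and almost global existence for quasilinear wave equations in inhomogeneous waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove long time existence of small solutions to quasilinear wave and Klein-Gordon equations with quadratic nonlinearities in waveguides that agree with $\R^3\times\Omega$ only outside a compact set. The sole geometric assumption is a polynomial bound on the cutoff resolvent. With Dirichlet conditions or a positive mass, solutions are global and scatter. With Neumann conditions and no mass, they are almost global, and they are global under the null condition. As a special case, the theorem of Klainerman and Shatah on Klein-Gordon equations in three dimensions holds outside every nontrapping obstacle. The proof obtains integrable decay from a single Lorentz boost and uses no normal forms.
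\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to remove the assumption of homogeneity from the long time existence theorems for quadratic wave equations in waveguides. The theorems of Metcalfe, Sogge, and Stewart \cite{MSS} and of Metcalfe and Stewart \cite{MSt} concern exact products $\R^3\times\Omega$, where one can separate variables and commute freely with Lorentz boosts. Both tools are lost once the wall is deformed or an obstacle is placed in the guide. We show that the conclusions survive under a spectral condition on the linear problem.

We first fix the setting. Let $\Omega\subset\R^d$ be a bounded, connected, smooth domain. We allow $d=0$, in which case $\Omega$ is a point. Write $D_0=\R^3\times\Omega$, with points $(x,y)$, and $r=|x|$. Our waveguide is a connected smooth domain $D\subset\R^{3+d}$ such that
$$D\cap\{r>1\}=D_0\cap\{r>1\},\qquad D\cap\{r\le1\}\ \text{is bounded}.$$
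By scaling, the radius $1$ is no restriction. The perturbation need not be small. Let $m\ge0$, let $P=-\Delta_{x,y}+m^2$ on $D$ with Dirichlet or Neumann conditions, and let $L=\partial_t^2+P$. With $\partial=\partial_{t,x,y}$, we distinguish two cases.
\begin{itemize}
\item The {\em massive case}: either $m>0$, or $d\ge1$ and the conditions are Dirichlet. Here we set $u'=(u,\partial u)$.
\item The {\em massless case}: $m=0$, $d\ge1$, and the conditions are Neumann. Here we set $u'=\partial u$.
\end{itemize}
We study real solutions of
\begin{equation}\label{main}
\begin{cases}
Lu=F:=\sum_{j,k=0}^{3+d}\gamma^{jk}(u')\partial_j\partial_ku+F_0(u')&\text{in }\R_+\times D,\\
u=0\ \text{(Dirichlet)}\quad\text{or}\quad\partial_\nu u=0\ \text{(Neumann)}&\text{on }\R_+\times\partial D,\\
u(0,\cdot)=u_0,\quad\partial_tu(0,\cdot)=u_1.
\end{cases}
\end{equation}
Here $\partial_0=\partial_t$, the functions $\gamma^{jk}=\gamma^{kj}$ and $F_0$ are smooth, $\gamma^{jk}(0)=0$, and $F_0(u')=O(|u'|^2)$. The vector $\nu$ is the outward normal, and $\nu_0=0$. For Neumann conditions we impose the nonlinear compatibility condition of \cite{MSS}: for every normal $\nu$ to $\partial D$,
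\begin{equation}\label{compat}
\sum_{j,k}\gamma^{jk}(u')\xi_j\nu_k=0\quad\text{whenever}\quad\partial u\cdot\nu=0\ \text{ and }\ \xi\cdot\nu=0.
\end{equation}
It holds for semilinear equations, for potential flow, and for timelike minimal surfaces.

The data are smooth up to the boundary and satisfy the compatibility conditions to infinite order. That is, each $\partial_t^ku(0,\cdot)$, computed formally from the equation, obeys the boundary condition. We also assume, for a fixed $B$, that
\begin{equation}\label{data}
u_0=u_1=0\ \text{ for } r>B,\qquad\|u_0\|_{H^{N+1}(D)}+\|u_1\|_{H^N(D)}\le\varepsilon.
\end{equation}

Let $\chi$ be the indicator function of $\{r<3\}$ and let $R(\lambda)=(P-\lambda^2)^{-1}$. Our hypothesis on $D$ is that, for some $C$ and $M$,
\begin{equation}\label{res}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le C\la\lambda\ra^M,\qquad0<\im\lambda\le1.
\end{equation}

\begin{theorem}\label{thm1}
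In the massive case, assume \eqref{res} and let $1/2<s<1$. There are $N$ and $\varepsilon_0>0$ so that, for data as above with $\varepsilon<\varepsilon_0$, problem \eqref{main} has a unique solution $u\in C^\infty([0,\infty)\times\bar D)$. It satisfies
\begin{equation}\label{decay}
\int_0^\infty(1+t)^{2s}\|u'(t)\|_{L^\infty(D)}^2\,dt\le C\varepsilon^2,
\end{equation}
and it scatters in the energy norm to a solution of $Lu_+=0$.
\end{theorem}

The range $s<1$ is optimal, since linear waves in $D_0$ generally decay no faster than $t^{-3/2}$.

In the massless case we say that $F$ satisfies the {\em null condition} if its quadratic part does so on functions that are independent of $y$. Explicitly, write this part as $\sum A^{jkl}\partial_lu\,\partial_j\partial_ku+\sum A^{jk}\partial_ju\,\partial_ku$, with indices from $0$ to $3$. We ask that $\sum A^{jkl}\xi_j\xi_k\xi_l=\sum A^{jk}\xi_j\xi_k=0$ whenever $\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2$.

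\begin{theorem}\label{thm2}
In the massless case, assume \eqref{res}. There are $N$, $\kappa>0$ and $\varepsilon_0>0$ so that, for data as above with $\varepsilon<\varepsilon_0$, problem \eqref{main} has a unique solution $u\in C^\infty([0,T_\varepsilon)\times\bar D)$ with
$$T_\varepsilon=\exp(\kappa/\varepsilon).$$
If $F$ satisfies the null condition, the solution is global.
\end{theorem}

When $D=D_0$, Theorem \ref{thm2} contains both theorems of \cite{MSt}, and John's examples \cite{John} show that the lifespan cannot be improved in general. The next statement provides examples. It also shows that \eqref{res} is exactly the condition under which the conclusion of Theorem \ref{thm1} holds.

\begin{proposition}\label{examples}
The bound \eqref{res} holds in each of the following situations.
\begin{enumerate}
\item[(a)] The conditions are Dirichlet and $(x,0)\cdot\nu\le0$ on $\partial D$.
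\item[(b)] The conditions are Dirichlet or Neumann and $D=(\R^3\setminus\mathcal O)\times\Omega$, where the obstacle $\mathcal O$ is nontrapping or empty.
\end{enumerate}
Conversely, in the massive case, if \eqref{decay} holds for $F=0$, $B=4$, and some $N$ and $s>1/2$, then \eqref{res} holds.
\end{proposition}

Condition (a) is the repulsivity condition of D'Ancona and Racke \cite{DR}, who proved resolvent bounds under it. It covers constrictions $\{|y|<h(x)\}$ with $x\cdot\nabla h\ge0$, and a guide from which a ball centered on $\{x=0\}$ has been removed. Variables do not separate in these examples. For Neumann conditions we verify \eqref{res} only for the products (b). Taking $d=0$ and $m>0$ in (b) gives global existence for quadratic quasilinear Klein-Gordon equations outside any nontrapping obstacle in $\R^3$. Without an obstacle this is the theorem of Klainerman \cite{K} and Shatah \cite{Shatah}. To our knowledge, this case of Theorem \ref{thm1} is already new.

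Quadratic equations in $\R^n\times\Omega$ were first solved globally by Lesky and Racke \cite{LR} for $n\ge5$. The massive case with $n\ge3$ was settled in \cite{MSS}, and almost global existence in the massless case with $n=3$ was studied in \cite{MSS,MSt}. Huneau and Stingo \cite{HS} proved global existence on $\R^3\times S^1$ for a class of quasilinear systems with null structure. The Einstein equations on product spaces are treated in \cite{ABWY,HSW}. All of these works perturb an exact product. For non-flat waveguides there is a linear theory, including the smoothing and Strichartz estimates of \cite{DR} and the wave asymptotics of Christiansen and Datchev \cite{CD} for cylindrical ends. We know of no earlier global or almost global existence theorem for quadratic quasilinear equations in inhomogeneous waveguides with three unbounded directions. Semilinear quadratic problems with a potential on $\R^3$ have been handled by distorted Fourier analysis \cite{LP,PS}.

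For the wave equation outside an obstacle, the boosts can be replaced by the scaling field; see Keel, Smith, and Sogge \cite{KSS3}, Metcalfe and Sogge \cite{MSo}, and Li and Yin \cite{LY}. That field is unavailable for massive modes. Normal forms are obstructed by resonances among the infinitely many masses. Finally, a boost that is cut off near the perturbation produces an error of size $t|u'|$, while $u'$ decays locally like $t^{-3/2}$ in general. So one boost can barely be afforded, whereas the decay estimate used in \cite{MSS,MSt} requires five.

We show that one is enough. The hyperboloidal energy density, integrated over the cross section, has an $x$-gradient that is controlled by a single boost. This turns a local energy bound for the boosted solution into time-averaged decay of the supremum norm. Local energy estimates degenerate at the thresholds, where waves travel slowly. However, if we accept a loss $T^{\theta/2}$ on a time interval of length $T$, then the weight needed on the source drops from $\la r\ra^{1/2}$ to $\la r\ra^{1/2-\theta}$. The gain exceeds the loss, and the argument closes. The use of local energy norms together with $1/r$ decay comes from \cite{KSS2}, and the cutoff argument goes back to Shibata and Tsutsumi \cite{ST}.

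The remaining sections are arranged as follows. Section 2 contains the pointwise estimates that use one boost, and Section 3 contains the local energy estimates. Both concern $D_0$. In Section 4 we pass to $D$ and prove Proposition \ref{examples}. Section 5 gives the energy estimates, and Section 6 proves the two theorems.

\section{Sobolev estimates and decay estimates in $\R_+\times D_0$}

We may assume that $B\ge6$, and we move the initial time to $t_0=2B$. By finite propagation speed, solutions are then supported in $\{r\le t-B\}$. We call a function on $D$ or $D_0$ {\em admissible} if it is smooth up to the boundary, satisfies the boundary condition, and vanishes for $t\le t_0$ and for $r\ge t-B$. We write $L$ for $\partial_t^2-\Delta_{x,y}+m^2$ on either domain. Norms in time are taken over $[t_0,T]$ unless otherwise indicated.

We use the vector fields
$$Z_0=\{\partial_t,\ \partial_x,\ x_i\partial_j-x_j\partial_i\},\qquad Z=Z_0\cup\{\partial_y\},\qquad\Gamma_i=t\partial_i+x_i\partial_t,$$
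where $1\le i,j\le3$. They commute with $L$. The fields $Z_0$ and $\Gamma_i$ preserve the boundary condition on $D_0$. Set
$$|h|_k=\sum_{|\alpha|\le k}|Z^\alpha h|,\qquad[h]_k=|h|_k+\sum_i|\Gamma_ih|_k.$$
Changing the order of the fields gives equivalent quantities. The symbol $k+$ stands for $k$ plus an integer that depends only on $d$ and $M$, and that may change from line to line. Our basic norm is
$$\|h\|_{X_T}=\sup_{t\le T}\|h(t)\|_2+\sup_{\rho\ge1}\rho^{-1/2}\|h\|_{L^2([t_0,T]\times\{r\le\rho\})}.$$
It will be applied to
$$\Phi_k[h]=[h']_k+t\la r\ra^{-1}|h'|_k,\qquad g_k[h]=[h']_k+t|Lh|_k.$$

Let $\mu_j^2$, with $\mu_j\ge0$, be the eigenvalues of $-\Delta_y+m^2$ on $\Omega$. Let $\Pi$ be the projection onto the modes with $\mu_j>0$, and let $\bar h=h-\Pi h$. In the massive case $\Pi$ is the identity. In the massless case $\bar h$ is the mean of $h$ over $\Omega$. In both cases
\begin{equation}\label{poincare}
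\|\Pi h\|^2_{L^2(\Omega)}\lesssim\|\nabla_yh\|^2_{L^2(\Omega)}+m^2\|h\|^2_{L^2(\Omega)}.
\end{equation}

On a shell $\{j\le r\le j+1\}$ with $j\ge1$, the quantity $|h|_k$ is comparable to the sum of the derivatives of order at most $k$ in the variables $(t,r,x/r,y)$, uniformly in $j$. Let $h^*(t,\rho)$ be the supremum of $|h(t,\cdot)|$ over $\{r=\rho\}$. Sobolev's lemma gives the familiar bounds
\begin{equation}\label{sob}
\la r\ra|h|\lesssim\||h|_{0+}(t)\|_2,\qquad\int_a^b\la\rho\ra^2h^*(t,\rho)^2\,d\rho\lesssim\||h|_{0+}(t)\|^2_{L^2(a\le r\le b)},
\end{equation}
where either $1\le a<b$, or $a=0$ and $b\ge2$.

Derivatives in $y$ are recovered from the equation, as in \cite{MSS,MSt}. Suppose that $h$ satisfies the boundary condition. Write $\Delta_yh=(\partial_t^2-\Delta_x+m^2)h-Lh$, use elliptic regularity on $\Omega$, and induct on the number of $y$-derivatives. This gives, for fixed $(t,x)$,
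\begin{align}
\||h'|_k\|_{L^2(\Omega)}&\lesssim\sum_{|\alpha|\le k}\|(Z_0^\alpha h)'\|_{L^2(\Omega)}+\||Lh|_{k-1}\|_{L^2(\Omega)},\label{ell1}\\
\||h|_k\|_{L^2(\Omega)}&\lesssim\sum_{|\alpha|\le k+1}\|Z_0^\alpha h\|_{L^2(\Omega)}+\||Lh|_k\|_{L^2(\Omega)}.\label{ell2}
\end{align}

We now consider the hyperboloidal energy density of \cite{K} (see also \cite{H}), integrated over the cross section:
$$\mathcal H[h](t,x)=\int_\Omega\Bigl(1-\frac{r^2}{t^2}\Bigr)(\partial_th)^2+t^{-2}\sum_i(\Gamma_ih)^2+|\nabla_yh|^2+m^2h^2\;dy.$$
Since $\partial_i=t^{-1}\Gamma_i-(x_i/t)\partial_t$, we have for $r\le t$
\begin{equation}\label{Hcomp}
(1-r/t)\|h'\|^2_{L^2(\Omega)}+\|\Pi h\|^2_{L^2(\Omega)}\lesssim\mathcal H[h]\lesssim\|h'\|^2_{L^2(\Omega)}.
\end{equation}
Each massive mode oscillates in $x$. The next lemma says that $\mathcal H$ does not. It plays the role here that the estimates of Klainerman and Sideris \cite{KS} play in \cite{MSt}.

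\begin{lemma}\label{density}
If $h$ is admissible on $D_0$, then
$$|\nabla_x\mathcal H[h]|\lesssim t^{-1}\|h'\|_{L^2(\Omega)}\|g_0[h]\|_{L^2(\Omega)}.$$
\end{lemma}

\pf{Lemma \ref{density}}
Write $g=g_0[h]$. Every component $\phi$ of $h'$ satisfies
\begin{equation}\label{trade}
\partial_i\phi=-\frac{x_i}t\partial_t\phi+O(g/t),\qquad1\le i\le3.
\end{equation}
Using this twice gives $\Delta_xh=(r/t)^2\partial_t^2h+O(g/t)$. Hence
\begin{equation}\label{ode}
(1-r^2/t^2)\partial_t^2h-\Delta_yh+m^2h=O(g/t).
\end{equation}
Now differentiate $\mathcal H[h]$ in $x_i$. When the derivative falls on $1-r^2/t^2$ or on $t^{-2}(\Gamma_jh)^2$, the integrand is $O(|h'|g/t)$, because $|\Gamma_jh|\lesssim t|h'|$ and $|\partial\Gamma_jh|\lesssim g$. By \eqref{trade}, and up to errors of the same size, the remaining terms are
$$-\frac{2x_i}t\int_\Omega\Bigl(1-\frac{r^2}{t^2}\Bigr)\partial_th\,\partial_t^2h+\nabla_yh\cdot\nabla_y\partial_th+m^2h\,\partial_th\;dy.$$
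We integrate by parts in $y$. There is no boundary term, since $\partial_th\,\partial_\nu h=0$ on $\partial\Omega$. The integrand becomes $\partial_th$ times the left side of \eqref{ode}, and the lemma follows.\qed

\medskip
The quantities that $\mathcal H$ controls up to the light cone are collected in
$$\mathcal T_k[h]=(1-r/t)^{1/2}|h'|_k+|\Pi h|_k+t^{-1}\sum_{i,\,|\alpha|\le k}|\Gamma_iZ^\alpha\bar h|.$$

\begin{proposition}\label{pointwise}
Let $h$ be admissible on $D_0$, and write $g_k=g_k[h]$. Then
\begin{equation}\label{P1}
\la r\ra\,\mathcal T_k[h]\lesssim t^{-1/2}\||h'|_{k+}(t)\|_2^{1/2}\|g_{k+}(t)\|_2^{1/2}.
\end{equation}
At a point with $r=\rho\ge1$, the norms in \eqref{P1} may be restricted to $\{r\ge\rho\}$. Moreover,
\begin{gather}
\la r\ra^{1/2}|h'|_k\lesssim t^{-1}\|g_{k+}(t)\|_2\quad\text{for }r\le t/4,\label{P2}\\
\|t|h'|_k\|_{L^2_tL^\infty(r\le t/4)}+\|\Phi_k[h]\|_{X_T}\lesssim(\log T)\|g_{k+}\|_{X_T}.\label{P3}
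\end{gather}
\end{proposition}

\pf{Proposition \ref{pointwise}}
By \eqref{Hcomp}, Sobolev's lemma on $\Omega$, \eqref{ell1} for $h$, and \eqref{ell2} for $\Pi h$,
\begin{equation}\label{TH}
\mathcal T_k[h]\lesssim\sum_{|\alpha|\le k+}\mathcal H[Z_0^\alpha h]^{1/2}+|Lh|_{k+}^*.
\end{equation}
We claim that
\begin{equation}\label{rays}
\mathcal T_k[h]^2\lesssim\frac1t\int_r^t|h'|^*_{k+}\,g^*_{k+}\,d\rho,\qquad\text{and}\qquad|h'|_k\lesssim\frac1t\int_r^tg^*_{k+}\,d\rho\quad\text{if }r\le t/4.
\end{equation}
For the first bound, apply Lemma \ref{density} to $Z_0^\alpha h$ and integrate along a ray. For the second, take a smooth $\zeta$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For $r\le t/2$, the density $\mathcal H[Z_0^\alpha h]$ is comparable to $\|(Z_0^\alpha h)'\|^2_{L^2(\Omega)}$. So the lemma gives
$$\bigl|\nabla_x\bigl(\zeta(r/t)\mathcal H[Z_0^\alpha h]^{1/2}\bigr)\bigr|\lesssim g^*_{|\alpha|}/t\quad\text{almost everywhere},$$
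which we again integrate along a ray. The last term of \eqref{TH} obeys both bounds in \eqref{rays} by the fundamental theorem of calculus, since $|Lh|_k\lesssim|h'|_{k+1}$ and $|Lh|_k\le g_k/t$. This proves the claim.

Estimates \eqref{P1} and \eqref{P2} follow from \eqref{rays}, the Schwarz inequality, and \eqref{sob}. If we first split the second integral in \eqref{rays} dyadically, we get
$$t\||h'|_k(t)\|_{L^\infty(r\le t/4)}\lesssim\sum_{2\le2^j\le2t}2^{-j/2}\|g_{k+}(t)\|_{L^2(r\le2^j)}.$$
Taking the $L^2_t$ norm bounds the first term of \eqref{P3}.

For the second term, note that $\Phi_k[h]\lesssim g_k$ when $r\ge t/4$. When $r\le t/4$, only $t\la r\ra^{-1}|h'|_k$ needs attention. Its space-time norms are controlled by the first term of \eqref{P3}, because $\|\la r\ra^{-1}\|_{L^2(r\le\rho)}\lesssim\rho^{1/2}$. Its fixed-time norm is controlled by \eqref{P2}, because $\|\la r\ra^{-3/2}\|^2_{L^2(r\le t)}\lesssim\log t$.\qed

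\section{Local energy estimates in $\R_+\times D_0$}

We begin with a single Klein-Gordon equation. Throughout, $0<\theta<1/2$.

\begin{lemma}\label{smoothing}
Let $\mu\ge\mu_*>0$ and $\omega=(\mu^2-\Delta_x)^{1/2}$. For $\rho,T\ge1$, and uniformly in $\mu$,
$$\rho^{-1/2}\|\omega^{-1}\sin(t\omega)\phi\|_{L^2([0,T]\times\{r\le\rho\})}\lesssim T^{\theta/2}\||x|^{1/2-\theta}\phi\|_{L^2(\R^3)}.$$
\end{lemma}

\pf{Lemma \ref{smoothing}}
For all $\mu\ge0$ we have the standard smoothing estimate (cf.\ \cite{KPV})
\begin{equation}\label{kato}
\int_\R\int_{r\le\rho}|e^{it\omega}\phi|^2\,dx\,dt\lesssim\rho\int\frac{\omega(\xi)}{|\xi|}|\hat\phi(\xi)|^2\,d\xi.
\end{equation}
Indeed, by a decomposition into sectors we may assume that $\xi_1\ge|\xi|/2$ on the support of $\hat\phi$. Change variables from $\xi_1$ to $\omega$, use Plancherel's theorem in $(t,x_2,x_3)$, and integrate over $|x_1|\le\rho$.

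By Hardy's inequality, $A:=\||\xi|^{\theta-1/2}\hat\phi\|_2\lesssim\||x|^{1/2-\theta}\phi\|_2$. By \eqref{kato}, the frequencies $|\xi|\ge T^{-1/2}$ contribute $O(T^{\theta/2}A)$. Let $\psi(t)$ be the part of the solution with $|\xi|\le T^{-1/2}$. At each time,
$$\rho^{-1/2}\|\psi(t)\|_{L^2(r\le\rho)}\lesssim\|\psi(t)\|_{L^3}\lesssim\||\xi|^{1/2}\hat\psi(t)\|_2\lesssim T^{-(1-\theta)/2}A.$$
Its $L^2$ norm over $[0,T]$ is therefore also $O(T^{\theta/2}A)$.\qed

\begin{proposition}\label{free}
Let $h$ be admissible on $D_0$ with $Lh=f_1+f_2$. Suppose that $f_1$ and $f_2$ are smooth and vanish for $t\le t_0$, and that $f_2$ is supported in $\{r\le2\}$. Then
$$\||h'|_k\|_{X_T}\lesssim\||f_1|_{k+}\|_{L^1L^2}+T^{\theta/2}\|\la r\ra^{1/2-\theta}|\Pi f_1|_{k+}\|_{L^1L^2}+\||f_2|_{k+}\|_{L^2L^2}.$$
\end{proposition}

\pf{Proposition \ref{free}}
If $\phi$ vanishes at $t=t_0$, then $\|\phi\|_{X_T}\lesssim\||\phi|_1\|_{L^pL^2}$ for $p=1,2$. So the source terms in \eqref{ell1} and \eqref{ell2} are acceptable.

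We first bound the space-time part of the norm. Write $h=h_1+h_2$ with $h_i$ admissible and $Lh_i=f_i$. For $Z_0^\alpha\Pi h_1$, expand in eigenfunctions of $\Omega$. For fixed $\rho$, Lemma \ref{smoothing} can be squared and summed over the modes. Duhamel's formula and \eqref{ell2} then give the bound for $\Pi h_1$. For $\partial Z_0^\alpha\bar h_1$, use Duhamel's formula and \eqref{kato} with $\mu=0$.

For $h_2$, take the Fourier--Laplace transform in $t$. When $\im\lambda>0$, the resolvent $R_0(\lambda)$ of $D_0$ acts on the $j$th mode by the kernel
\begin{equation}\label{kernel}
\frac{e^{i\kappa_j|x-\tilde x|}}{4\pi|x-\tilde x|},\qquad\kappa_j=(\lambda^2-\mu_j^2)^{1/2},\quad\im\kappa_j>0.
\end{equation}
Its $L^2$ norm over $\{|x|\le\rho,\ |\tilde x|\le2\}$ is $O(\rho^{1/2})$, uniformly in $j$ and $\lambda$. By Plancherel's theorem and causality,
$$\|Z_0^\alpha h_2\|_{L^2([t_0,T]\times\{r\le\rho\})}\lesssim\rho^{1/2}\|Z_0^\alpha f_2\|_{L^2L^2}.$$
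We conclude with \eqref{ell2}.

For the fixed-time part, the energy identity gives
$$\|h'(t)\|_2^2\lesssim\|f_1\|_{L^1L^2}\|\partial_th\|_{L^\infty L^2}+\|f_2\|_{L^2L^2}\|\partial_th\|_{L^2L^2(r\le2)}.$$
The last factor has just been estimated. Apply the same inequality to $Z_0^\alpha h$ and use \eqref{ell1}.\qed

\section{Linear decay estimates for inhomogeneous waveguides}

In this section we assume \eqref{res}, except in the proof of Proposition \ref{examples}. Fix a smooth $\chi_1(x)$ with values in $[0,1]$, equal to $1$ for $r\le5/4$ and to $0$ for $r\ge7/4$.

\begin{lemma}\label{local}
Let $w$ be admissible on $D$, with $Lw=f$ supported in $\{r\le2\}$, and let $0<\sigma<1/2$. If $\|t|f|_{k+}\|_{L^2L^2}\le AT^\sigma$ for all $T\le T_*$, then for the same $T$
$$\|t|w|_k\|_{L^2L^2(r\le2)}\lesssim AT^\sigma.$$
\end{lemma}

\pf{Lemma \ref{local}}
Let $\varrho(\lambda)=\min(1,\operatorname{dist}(\lambda,\{\pm\mu_j\}))$. We first show that
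\begin{equation}\label{dR}
\|\partial_\lambda^p\chi R(\lambda)\chi\|\lesssim\la\lambda\ra^C\varrho(\lambda)^{1/2-p},\qquad p=1,2,\quad0<\im\lambda\le1.
\end{equation}
For $R_0$ this follows from \eqref{kernel}. Indeed, $\kappa_j=\lambda$ if $\mu_j=0$. Otherwise we use $\partial_\lambda\kappa_j=\lambda/\kappa_j$ and $|\kappa_j|^2\ge\varrho(\lambda)\max(|\lambda|,\mu_j)$.

To pass to $R$ we use a differential form of Vodev's identity \cite{Vo}; compare \cite{CD}. We have
$$(1-\chi_1)R\chi=R_0\chi V,\qquad V=(1-\chi_1)\chi+[\Delta,\chi_1]R\chi.$$
Transposing gives $\chi R(1-\chi_1)=V^t\chi R_0$. Insert $1=\chi_1(2-\chi_1)+(1-\chi_1)^2$ between the two factors of $\partial_\lambda R=2\lambda R^2$. The result is
\begin{equation}\label{vodev}
\partial_\lambda\chi R\chi=2\lambda(\chi R\chi)\chi_1(2-\chi_1)(\chi R\chi)+V^t(\partial_\lambda\chi R_0\chi)V.
\end{equation}
Caccioppoli's inequality reads $\|\nabla\phi\|_{L^2(r\le2)}\lesssim\la\lambda\ra\|\chi\phi\|_2+\|\chi(P-\lambda^2)\phi\|_2$. With \eqref{res} it gives $\|V\|\lesssim\la\lambda\ra^C$, so \eqref{dR} holds for $p=1$. Since $(P-\lambda^2)\partial_\lambda R=2\lambda R$, the same inequality then gives $\|\partial_\lambda V\|\lesssim\la\lambda\ra^C\varrho^{-1/2}$. Differentiating \eqref{vodev} proves the case $p=2$.

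For a large integer $n$, set
$$W(t)=\frac1{2\pi}\int_{\im\lambda=a}e^{-it\lambda}(1-i\lambda)^{-n}\chi R(\lambda)\chi\,d\lambda.$$
By Cauchy's theorem, $W$ is independent of $a>0$ and vanishes for $t<0$. Moreover $\chi w=W*(1+\partial_t)^nf$. For $t\ge1$, choose $a=1/t$ and integrate by parts twice. By Weyl's law there are $O(\la\tau\ra^d)$ thresholds in $[-\tau,\tau]$, and each contributes $O(t^{1/2})$ to the integral of $\varrho^{-3/2}$. Hence \eqref{dR} gives $\|W(t)\|\lesssim\la t\ra^{-3/2}$.

Apply this to the time derivatives of $w$ and use local elliptic regularity. With $b(t)=\||f|_{k+}(t)\|_2$, we obtain
$$t\||w|_k(t)\|_{L^2(r\le2)}\lesssim tb(t)+\int_{t/2}^t\la t-\tau\ra^{-3/2}\tau b(\tau)\,d\tau+t^{-1/2}\int_0^{t/2}b(\tau)\,d\tau.$$
The first two terms have $L^2_t$ norm $O(AT^\sigma)$. The last integral is $O(A)$ by a dyadic decomposition, since $\sigma<1/2$. So the last term has $L^2_t$ norm $O(A(\log T)^{1/2})$.\qed

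\medskip
We next need to move functions between $D$ and $D_0$. In the massless case the function itself decays too slowly to be cut off, so we first subtract a constant. Let $c_h(t)$ be the mean of $h$ over $\{1<r<2\}$ in the massless case, and let $c_h=0$ in the massive case. Define
$$Jh=(1-\chi_1)h+\chi_1c_h,\qquad\mathcal Ch=[\Delta,\chi_1](h-c_h)+\chi_1\partial_t^2c_h.$$
If $h$ is admissible on one of the two domains, then $Jh$ is admissible on the other. It equals $h$ for $r\ge2$, and
\begin{equation}\label{LJ}
LJh=(1-\chi_1)Lh+\mathcal Ch.
\end{equation}
The error $\mathcal Ch$ is supported in $\{r\le2\}$. By Poincar\'e's inequality, at each time
\begin{equation}\label{Jbound}
\||\mathcal Ch|_k\|_2+\||(Jh)'|_k\|_{L^2(r\le2)}\lesssim\||h'|_{k+1}\|_{L^2(r\le2)}.
\end{equation}

The following is our main linear estimate. For $f$ on $D$, regard $\tilde f=(1-\chi_1)f$ as a function on $D_0$, and set
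$$\mathcal N_k(f,T)=\|[\tilde f]_k\|_{L^1L^2}+T^{\theta/2}\|\la r\ra^{1/2-\theta}[\Pi\tilde f]_k\|_{L^1L^2}+\|t|f|_k\|_{X_T}.$$

\begin{proposition}\label{linear}
Let $\theta/2<\sigma<1/2$. Let $U$ be admissible on $D$ with $LU=f$. If $\mathcal N_{k+}(f,T)\le AT^{\theta/2}$ for all $T\le T_*$, then $\|\Phi_k[U]\|_{X_T}\lesssim AT^\sigma$ for the same $T$.
\end{proposition}

\pf{Proposition \ref{linear}}
Fix $\sigma'\in(\theta/2,\sigma)$. Each step below costs a fixed number of derivatives, and we write $k+$ for all of the intermediate orders.

Let $h$ be the admissible solution of $Lh=\tilde f$ on $D_0$. Proposition \ref{free}, applied to $h$ and $\Gamma_ih$, gives $\|g_{k+}[h]\|_{X_T}\lesssim AT^{\theta/2}$. By \eqref{P3},
$$\|t|h'|_{k+}\|_{L^2L^2(r\le2)}\lesssim AT^{\sigma'}.$$
By \eqref{LJ}, the function $w=U-Jh$ solves $Lw=\chi_1(2-\chi_1)f-\mathcal Ch$. Lemma \ref{local} and \eqref{Jbound} therefore give
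\begin{equation}\label{Ulocal}
\|t|U'|_{k+}\|_{L^2L^2(r\le2)}\lesssim AT^{\sigma'}.
\end{equation}
This proves the proposition in $\{r\le2\}$, where $\Phi_k[U]\lesssim t|U'|_{k+1}$.

Now return to $D_0$, where $LJU=\tilde f+\mathcal CU$. Since $[\mathcal CU]_k\lesssim t|\mathcal CU|_{k+1}$, estimates \eqref{Jbound} and \eqref{Ulocal} control $[\mathcal CU]_{k+}$ in $L^2L^2$. Apply Proposition \ref{free} to $JU$ and $\Gamma_iJU$, with $f_2=\mathcal CU$ and $f_2=\Gamma_i\mathcal CU$ respectively. We get $\|g_{k+}[JU]\|_{X_T}\lesssim AT^{\sigma'}$. Then \eqref{P3} gives the estimate in $\{r\ge2\}$, where $JU=U$.\qed

\medskip
\pf{Proposition \ref{examples}}
For (a) we use a Morawetz multiplier, as in \cite{DR}. Let $f=\chi f$ and $u=R(\lambda)f$. Put $\psi=\la x\ra$ and $\mathcal A=\nabla\psi\cdot\nabla+\frac12\Delta\psi$. Integration by parts gives
$$\re(-\Delta u,\mathcal Au)=\int_D\sum_{i,j}\psi_{ij}\partial_iu\,\overline{\partial_ju}-\frac14(\Delta^2\psi)|u|^2\;-\;\frac12\int_{\partial D}(\nabla\psi\cdot\nu)|\partial_\nu u|^2.$$
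The Hessian of $\psi$ in $x$ is at least $\la x\ra^{-3}$, and $\Delta^2\psi=-15\la x\ra^{-7}$. The boundary term has a favorable sign. Since $(u,\mathcal Au)$ is purely imaginary,
$$\|\chi u\|_2^2+\|\chi\nabla_xu\|_2^2\lesssim|(f,\mathcal Au)|+|\im\lambda^2|\,\|u\|_{H^1}^2.$$
Pairing the equation with $u$ gives $|\im\lambda^2|\,\|u\|_2^2\le|(f,u)|$ and $\|\nabla u\|_2^2\le|\lambda|^2\|u\|_2^2+|(f,u)|$. So the right side is $O\bigl(\la\lambda\ra^2\|f\|_2(\|\chi u\|_2+\|\chi\nabla_xu\|_2)\bigr)$, which proves \eqref{res} with $M=2$.

In (b), $R(\lambda)$ is the direct sum of the resolvents of the Laplacian on $\R^3\setminus\mathcal O$ at the frequencies $\kappa_j$. For a nontrapping obstacle in $\R^3$, with either boundary condition, the cutoff resolvent is uniformly bounded in the upper half plane \cite{MSj,Va}. This gives \eqref{res}.

For the converse, fix $0\le\beta\in C_0^\infty(-1,1)$ with $\beta(0)=1$, and let
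$$\psi_\lambda(\mu)=\int\beta(t)\cos(\mu t)\,\overline{\cos(\lambda t)}\,dt\Big/\int\beta(t)|\cos(\lambda t)|^2\,dt.$$
The denominator is bounded below, $\psi_\lambda(\pm\lambda)=1$, and $\psi_\lambda''$ is uniformly bounded on $\{|\im\mu|\le1\}$. Hence $(1-\psi_\lambda(\mu))/(\mu^2-\lambda^2)$ is uniformly bounded for real $\mu$, and so is the operator $R(\lambda)(1-\psi_\lambda(\sqrt P))$. If $f=\chi f$, then $u_1=\psi_\lambda(\sqrt P)f$ lies in the domain of every power of $P$, is supported in $\{r\le4\}$, and has $H^N$ norm $O(\la\lambda\ra^C\|f\|_2)$. Let $u$ be the linear solution with data $(0,u_1)$ at time $0$. Then $R(\lambda)u_1=\int_0^\infty e^{i\lambda t}u\,dt$. Since $s>1/2$, estimate \eqref{decay} bounds this in $L^\infty$ by $C\la\lambda\ra^C\|f\|_2$.\qed

\section{Energy estimates}

Fix an integer $\ell\ge5$ that exceeds every loss denoted by $+$ in \eqref{sob} and in Propositions \ref{pointwise} and \ref{linear}. Let $u$ be a smooth solution of \eqref{main} on $[t_0,T]$, with $T\ge t_0+2$. Set
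$$I(T)=\int_{t_0}^T\||u'|_{5\ell}(t)\|_\infty\,dt,\qquad\Lambda=\Lambda(T)=e^{CI(T)}.$$
The constant $C$ in $\Lambda$ may increase from line to line. Let $\delta\ge\varepsilon$ be small.

Write $L_\gamma=L-\gamma^{jk}(u')\partial_j\partial_k$, summing over repeated indices, and let
$$e[h]=|\partial h|^2+m^2h^2-2\gamma^{0j}\partial_th\,\partial_jh+\gamma^{jk}\partial_jh\,\partial_kh.$$
For bounded $u'$ we have the usual identity
\begin{equation}\label{identity}
\partial_te[h]-2\sum_{k\ge1}\partial_k\bigl(\partial_th\,(\partial_kh+\gamma^{jk}\partial_jh)\bigr)=2\partial_th\,L_\gamma h+O(|u'|_1|\partial h|^2).
\end{equation}
The flux through $\partial D$ vanishes wherever $h$ satisfies the boundary condition. For Neumann conditions this is the content of \eqref{compat}.

Divide $[t_0,T]$ into consecutive intervals $I_1,I_2,\dots$ with lengths between $1$ and $2$, and let $S_n=I_n\times D$. Divide each $S_n$ into the {\em cells} $\{r\le2\}$ and $\{j\le r\le j+1\}$, $j\ge2$. By the remark preceding \eqref{sob}, the standard interpolation and Moser inequalities hold for the norms $\||h|_k\|_{L^2}$ on each cell, with uniform constants.

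\begin{proposition}\label{high}
Let $N=4N_1$ be large and let $c_0$ be small. Suppose that $|u'|_1\le c_0$ and $\|u'(t)\|_{L^2(r\le2)}\lesssim\delta t^{-3/4}$ on $[t_0,T]$. Then $\||u'|_{N_1}\|_{L^2(S_n)}\lesssim\delta\Lambda$ for all $n$.
\end{proposition}

\pf{Proposition \ref{high}}
Let $a_n=\sup_{S_n}|u'|_1$. Then $a_n\le c_0$ and $\sum a_n\lesssim I(T)$.

We first use only translations. For $j\le N$, Moser's inequalities on $S_n$ give
$$\|L_\gamma\partial_t^ju\|_{L^2(S_n)}+\|F\|_{H^{N-1}(S_n)}\lesssim a_n\|u'\|_{H^N(S_n)}.$$
Elliptic regularity on $D$ gives
$$\|u'\|_{H^N(S_n)}\lesssim\sum_{j\le N}\|\partial_t^ju'\|_{L^2(S_n)}+\|F\|_{H^{N-1}(S_n)},$$
and the last term can be absorbed. (In the massless case, the local elliptic estimates are applied after subtracting local means.) Let $E_n$ be the supremum of $\sum_{j\le N}\int_De[\partial_t^ju]$ up to the end of $I_n$, and let $E_0\lesssim\varepsilon^2$ be its initial value. Then $\|u'\|^2_{H^N(S_n)}\lesssim E_n$, and \eqref{identity} gives $E_n\le E_{n-1}+Ca_nE_n$. Hence $\|u'\|_{H^N(S_n)}\lesssim\varepsilon\Lambda$.

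Interpolating this with the hypothesis on the central cell, we find
$$b_n:=\||u'|_{N_1}\|_{L^2(S_n\cap\{r\le2\})}\lesssim\delta\Lambda n^{-9/16},\qquad\sum_nb_n^2\lesssim\delta^2\Lambda.$$

Now let $\tilde E_n$ be the corresponding supremum of $\sum_{|\alpha|\le N_1}\int_D(1-\chi_1)e[Z_0^\alpha u]$. Moser's inequalities, applied cell by cell, give
$$\|L_\gamma Z_0^\alpha u\|_{L^2(S_n)}+\||F|_{N_1-1}\|_{L^2(S_n)}\lesssim a_n\||u'|_{N_1}\|_{L^2(S_n)}.$$
With \eqref{ell1}, it follows that $\||u'|_{N_1}\|^2_{L^2(S_n)}\lesssim\tilde E_n+b_n^2$. Multiply \eqref{identity} by $1-\chi_1$, on whose support $Z_0^\alpha u$ satisfies the boundary condition. We get $\tilde E_n\le\tilde E_{n-1}+Ca_n\tilde E_n+Cb_n^2$, and the proposition follows.\qed

\medskip
In the massless case we need more information near the light cone. The growth of the boosted solution is produced at the perturbation, and what is produced at time $Q$ stays at distance about $Q$ from the cone. The next estimate expresses this.

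\begin{proposition}\label{cone}
In the massless case, let $0<\eta<1$. Suppose that $|u'|_{5\ell}\lesssim\delta$ and $\|[u']_{4\ell}(t)\|_2\lesssim\delta t^\eta$ on $[t_0,T]$. Then, for $Q\ge1$,
\begin{align}
\|[u']_{4\ell}(t)\|_{L^2(t-r\le Q)}&\lesssim\delta\Lambda Q^\eta,\label{cone1}\\
\|[\Pi u]_{2\ell}\|_{L^2L^2(t-r\le Q,\ r\ge t/4)}&\lesssim\delta\Lambda Q^{1/2+\eta}.\label{cone2}
\end{align}
\end{proposition}

\pf{Proposition \ref{cone}}
Let $b(t)=C_*\int_{t_0}^t\|u'\|_\infty$, with $C_*$ a large constant, and let $t_Q=t_0+Q+b(T)\lesssim\Lambda Q$. The times $t\le t_Q$ are covered by the hypothesis and \eqref{poincare}.

For $0\le q\le Q+b(T)$, integrate \eqref{identity} over the region $\{t\ge t_Q,\ r\ge t-q+b(t)\}$, which lies in $\{r>2\}$. We do this for $h=Z_0^\alpha u$ and $h=\Gamma_iZ_0^\alpha u$ with $|\alpha|\le4\ell$. If $C_*$ is large, the outgoing flux density on the inner boundary is
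$$(1+\dot b)e[h]+2\partial_th\,\partial_rh+O(|u'||\partial h|^2)\ge|\nabla_yh|^2.$$
The Leibniz rule gives
$$|L_\gamma h|+[F]_{4\ell-1}\lesssim|u'|_{5\ell}[u']_{4\ell}.$$
So, by \eqref{ell1}, the sum of these energies is comparable to the square of the $L^2$ norm of $[u']_{4\ell}$ over the region. By Gronwall's inequality, the energies and the fluxes are $O(\delta^2\Lambda Q^{2\eta})$.

The choice $q=Q+b(T)$ gives \eqref{cone1}. Integrating the fluxes in $q$ shows that the space-time $L^2$ norm of $\nabla_yh$ over $\{t\ge t_Q,\ t-r\le Q\}$ is $O(\delta\Lambda Q^{1/2+\eta})$. Now apply \eqref{poincare}, and then \eqref{ell2} to $\Pi u$ and $\Gamma_i\Pi u$. The source term is controlled by \eqref{cone1}, because $\||u'|_{5\ell}\|^2_{L^2L^\infty}\lesssim I(T)$. This proves \eqref{cone2}.\qed

\section{Global and almost global existence}

We prove Theorems \ref{thm1} and \ref{thm2} together. We use the standard local theory; see \cite{KSS1} for Dirichlet conditions and \cite{MSS,LY,SN} for Neumann conditions. For $N$ large and $\varepsilon$ small, it provides a unique smooth solution on $[t_0,t_0+2]$, whose derivatives of order at most $N+1$ are $O(\varepsilon)$ in $L^2$. The solution continues smoothly as long as $|u'|_1$ stays small and the $H^N$ norm of $u'$ stays finite.

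Fix $0<\eta<1/4$. For Theorem \ref{thm1} we also take $\eta<1-s$. Since $\eta<1/4$, we can choose $\theta$ and $\sigma$ with
\begin{equation}\label{exponents}
\frac{3\eta}{2(1-\eta)}<\theta<2\sigma<2\eta.
\end{equation}
Choose $N_1$ so large that $p=(10\ell+1)/(N_1-1)$ satisfies $\sigma+3p/2<\eta$, and let $N=4N_1$. We then take $c_0$ small, $C_1$ large, and $\varepsilon$ small, in this order, and set $\delta=C_1\varepsilon$. Implicit constants do not depend on $c_0$, $C_1$, or $\varepsilon$.

Assume that the solution exists on $[t_0,T_*]$ and that, for all $T\le T_*$,
\begin{equation}\label{boot}
\|\Phi_0[u]\|_{X_T}\le\delta T^\sigma,\qquad I(T)\le c_0\log T,\qquad\||u'|_1(T)\|_\infty\le c_0.
\end{equation}
This is true for $T_*=t_0+2$. We shall show that each bound holds with an extra factor $1/2$, for the range of $T_*$ in the theorems. The existence statements then follow by continuity.

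Note that $\Lambda(T)\le T^{Cc_0}$. All of our estimates hold for every $T\le T_*$, so on a dyadic interval $S\le t\le2S$ we may use $\Lambda\lesssim S^{Cc_0}$. Since $c_0$ is small, a bound $\Lambda S^{-a}\log S$ with fixed $a>0$ is summable over dyadic $S$.

\medskip
\noindent{\em Step 1 (Higher derivatives):}
The hypotheses of Proposition \ref{high} follow from \eqref{boot}. With \eqref{sob}, we get
\begin{equation}\label{energy}
\||u'|_{10\ell}(t)\|_2+\|\la r\ra|u'|_{10\ell}(t)\|_\infty\lesssim\delta\Lambda.
\end{equation}
Let $\phi$ be $\Gamma_iu'$ or $t\la r\ra^{-1}u'$. Then $|\phi|_{N_1-1}\lesssim t|u'|_{N_1}$, and the space-time $L^2$ norm of this is $O(\delta\Lambda T^{3/2})$. On each cell,
$$\||\phi|_{10\ell+1}\|_{L^2}\lesssim\|\phi\|_{L^2}^{1-p}\||\phi|_{N_1-1}\|_{L^2}^p.$$
Sum over cells using H\"older's inequality, and spend one time derivative to recover fixed-time norms. By the choice of $N_1$ and $c_0$,
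\begin{equation}\label{boost}
\|\Phi_{10\ell}[u]\|_{X_T}\lesssim\delta T^\eta.
\end{equation}
Applying \eqref{sob} to $t\la r\ra^{-1}u'$, we obtain
\begin{equation}\label{crude}
|u'|_{9\ell}\lesssim\delta t^{\eta-1}.
\end{equation}
This improves the third bound in \eqref{boot}. It also shows that, for $k\le8\ell$,
\begin{equation}\label{leibniz}
|F|_k\lesssim|u'|_{k+1}^2,\qquad[\tilde F]_k\lesssim|u'|_{k+1}\Phi_{k+1}[u],\qquad t|F|_k\lesssim\la r\ra|u'|_{k+1}\Phi_{k+1}[u].
\end{equation}

\medskip
\noindent{\em Step 2 (Pointwise decay):}
Let $\beta(t)$ be smooth, equal to $0$ near $(-\infty,t_0]$ and to $1$ for $t\ge t_0+1$. Then $U=\beta u$ is admissible, and $f=LU$ equals $F$ for $t\ge t_0+1$. By the local theory, the times $t\le t_0+1$ contribute $O(\varepsilon)$ to each norm below.

By \eqref{LJ}, \eqref{Jbound}, \eqref{energy}, \eqref{boost}, and \eqref{leibniz}, we have $\|g_{8\ell}[JU]\|_{X_T}\lesssim\delta\Lambda T^\eta$. Apply Proposition \ref{pointwise} to $JU$. In $\{r\le2\}$, use instead \eqref{boost} and Sobolev's lemma. We find
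\begin{gather}
\|t|u'|_{7\ell}\|_{L^2_tL^\infty(r\le t/4)}\lesssim\delta\Lambda T^\eta\log T,\label{inside}\\
\mathcal T_{7\ell}[u]\lesssim\delta\Lambda t^{(\eta-3)/2}\quad\text{for }r\ge t/4.\label{outside}
\end{gather}

Let $\mathcal R$ be the whole space-time region in the massive case, and let $\mathcal R=\{r\le t/4\}$ in the massless case. For $0\le a\le1/2$ we claim that
\begin{equation}\label{mixed}
\la r\ra^{1-a}|u'|_{6\ell}\lesssim\delta\Lambda t^{-(1-\eta)(1/2+a)}\quad\text{in }\mathcal R,
\end{equation}
and that $|\Pi u|_{7\ell}$ obeys the same bound for $r\ge t/4$. For $r\le2$ this follows from \eqref{crude}. For $2\le r\le t/4$, the cases $a=0$ and $a=1/2$ are \eqref{P1} and \eqref{P2}, and the others are geometric means of these. For $r\ge t/4$ it follows from \eqref{outside}, since $\Pi u=u$ in the massive case.

In the massless case Proposition \ref{cone} applies, by \eqref{boost} and \eqref{crude}. For $r\ge t/4$ we have $g_{3\ell}[u]\lesssim\Lambda[u']_{4\ell}$. So the localized form of \eqref{P1}, together with \eqref{cone1}, gives
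\begin{equation}\label{wavezone}
|u'|_{2\ell}\lesssim\delta\Lambda t^{-1}(t-r)^{(\eta-1)/2}\quad\text{for }r\ge t/4.
\end{equation}

\medskip
\noindent{\em Step 3 (The nonlinearity):}
We show that
\begin{equation}\label{Ngoal}
\mathcal N_\ell(f,T)\lesssim(\varepsilon+\delta^2)T^{\theta/2}.
\end{equation}

Consider first the part of $\mathcal R$ where $S\le t\le2S$. By \eqref{leibniz}, \eqref{mixed} with $a=\theta$, and \eqref{boost},
\begin{equation}\label{key}
\begin{split}
\|\la r\ra^{1/2-\theta}[\tilde F]_\ell\|_{L^1L^2}&\lesssim S^{1/2}\|\la r\ra^{1-\theta}|u'|_{\ell+1}\|_\infty\|\la r\ra^{-1/2}\Phi_{\ell+1}[u]\|_{L^2L^2}\\
&\lesssim\delta^2\Lambda S^{3\eta/2-(1-\eta)\theta}(\log S)^{1/2}.
\end{split}
\end{equation}
The exponent is negative by \eqref{exponents}. In the same way, \eqref{mixed} with $a=0$ shows that this region contributes $O(\delta^2\Lambda S^{(3\eta-1)/2})$ to $\|t|F|_\ell\|_{X_T}$. Both bounds are summable. Since $\Pi$ is bounded on $L^2(\Omega)$, this accounts for the contribution of $\mathcal R$ to all three terms of $\mathcal N_\ell$. It proves \eqref{Ngoal} in the massive case.

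In the massless case it remains to treat $\{r\ge t/4\}$. There $t|F|_\ell\lesssim[u']_{\ell+1}\cdot t|u'|_{\ell+1}$ and $[F]_\ell\lesssim[u']_{\ell+1}|u'|_{\ell+1}$. Decompose the region into the sets $Q/2\le t-r\le Q$, with $Q$ dyadic. By \eqref{wavezone} and \eqref{cone1},
$$\|[F]_\ell(t)\|_{L^2(r\ge t/4)}\lesssim\delta^2\Lambda t^{-1}\sum_QQ^{(3\eta-1)/2}\lesssim\delta^2\Lambda t^{-1}.$$
So the contribution to the first term of $\mathcal N_\ell$ is $O(\delta^2\Lambda\log T)$. The contribution to the third is $O(\delta^2\Lambda)$, since $r\le\rho$ forces $t\le4\rho$ in this region. Both are $O(\delta^2T^{\theta/2})$.

For the second term, write $F[u]$ for the nonlinearity evaluated at $u$. Since $F[\bar u]$ does not depend on $y$, we have $\Pi F[u]=\Pi(F[u]-F[\bar u])$. Every term of this difference contains a derivative of $v=\Pi u$. Thus
$$\|[\Pi F]_\ell\|_{L^2(\Omega)}\lesssim|v|^*_{\ell+2}\,\|[u']_{\ell+1}\|_{L^2(\Omega)}+|u'|^*_{\ell+1}\,\|[v]_{\ell+2}\|_{L^2(\Omega)}.$$
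The first product is estimated exactly as in \eqref{key}, because $v$ obeys \eqref{mixed}. By \eqref{wavezone} and \eqref{cone2}, the weighted $L^1L^2$ norm of the second product over $S\le t\le2S$ is at most a constant times
$$\sum_{Q\lesssim S}S^{1/2-\theta}\cdot S^{1/2}\cdot\delta\Lambda S^{-1}Q^{(\eta-1)/2}\cdot\delta\Lambda Q^{1/2+\eta}\lesssim\delta^2\Lambda S^{3\eta/2-\theta}.$$
This is summable by \eqref{exponents}, and \eqref{Ngoal} is proved.

Proposition \ref{linear} now gives $\|\Phi_0[u]\|_{X_T}\le C(\varepsilon+\delta^2)T^\sigma$, with $C$ independent of $C_1$. For $C_1\ge4C$ and small $\varepsilon$, this improves the first bound in \eqref{boot}.

\medskip
\noindent{\em Step 4 (Conclusion):}
It remains to improve the bound on $I$. By \eqref{inside} and the Schwarz inequality,
\begin{equation}\label{L1}
\int_S^{2S}\||u'|_{7\ell}(t)\|_{L^\infty(r\le t/4)}\,dt\lesssim\delta\Lambda S^{\eta-1/2}\log S.
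\end{equation}
So the region $\{r\le t/4\}$ contributes $O(\delta)$ to $I(T)$.

In the massive case, \eqref{outside} shows that $\{r\ge t/4\}$ also contributes $O(\delta)$. Hence $I(T)\lesssim\delta$ and $\Lambda\lesssim1$, and the solution is global. Estimate \eqref{decay} follows from \eqref{inside} and \eqref{outside}, since $\eta<1-s$. Finally, $F\in L^1L^2$ by \eqref{energy} and the bound on $I$, which gives scattering. This proves Theorem \ref{thm1}.

In the massless case, \eqref{energy} gives $|u'|_{5\ell}\lesssim\delta\Lambda/t$ for $r\ge t/4$. Therefore
$$I(T)\le C\delta e^{CI(T)}\log T.$$
If $\delta\log T_*$ is at most a sufficiently small constant, continuity in $T$ gives $I(T)\le1$. Then $I(T)\lesssim\delta\log T$, which improves \eqref{boot}. This yields the lifespan $\exp(\kappa/\varepsilon)$.

Suppose finally that the null condition holds. For $r\ge t/4$, the vector $\xi=(1,-x/t)$ lies within $1-r/t$ of a null vector, and
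$$\partial_{t,x}\phi=\xi\,\partial_t\phi+O\Bigl(t^{-1}\sum_i|\Gamma_i\phi|\Bigr).$$
The fields $Z_0$ preserve the class of null forms. So the quadratic part of $F[\bar u]$, with up to $6\ell$ fields applied to it, is $O(|u'|^*_{7\ell}\,\mathcal T_{7\ell}[u]^*)$. The same is true of $F[u]-F[\bar u]$. By \eqref{outside}, \eqref{energy}, and \eqref{sob}, these terms have $L^2$ norm $O(\delta^2\Lambda t^{(\eta-3)/2})$ over $\{r\ge t/4\}$. The cubic remainder has norm $O(\delta^3\Lambda t^{-2})$ there.

Combining this with \eqref{L1}, \eqref{energy}, \eqref{LJ}, and \eqref{Jbound}, we get $\||LJU|_{6\ell}\|_{L^1L^2}\lesssim\delta$. The energy inequality for $L$ on $D_0$ and \eqref{ell1} then give $\||(JU)'|_{6\ell}(t)\|_2\lesssim\delta$, now with no factor $\Lambda$. By \eqref{sob}, $|u'|_{5\ell}\lesssim\delta/t$ for $r\ge t/4$. Hence $I(T)\lesssim\delta\log T$ with no restriction on $T$, and the solution is global. This completes the proof of Theorem \ref{thm2}.\qed

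\end{document}
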